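\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{From discrepancy to spectral distance\\ for graphs with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if two weighted graphs have discrepancy distance $\epsilon$, then their normalized Laplacians differ by $O(\epsilon\log(e/\epsilon))$ in the spectral norm. No relation between the degrees of the two graphs is assumed, and the order of the bound is best possible. When the degree distributions agree, the best bound is exactly $2\epsilon\log(e/\epsilon)$ for every $\epsilon\in(0,1]$. As a consequence, we remove the hypothesis on degrees from Chung's theorem that convergence in discrepancy implies spectral convergence, and we determine exactly when the converse holds.
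\end{abstract}

\section{Introduction}

A basic fact about quasirandom graphs is that evenly distributed edges and small nontrivial eigenvalues go together \cite{CGW}. Chung \cite{chung} extended this principle from one graph to a sequence of graphs. She defined the discrepancy distance, which compares the ratios $E(S,T)/\sqrt{\vol(S)\vol(T)}$ in two graphs, with each graph using its own volumes. Her equivalence theorem \cite[Theorem 2]{chung} states that, if the degree distributions of a sequence converge, then convergence in this distance is the same as convergence of the Laplace operators in the spectral norm. The limits are called graphlets. The difficult direction rests on the estimate that discrepancy distance $\epsilon<0.02$ gives spectral distance at most $20\epsilon\log(1/\epsilon)$. To obtain it, the degree distributions of both graphs are first replaced by their common limit.

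Estimates of this kind are converses of the expander mixing lemma. Bollob\'as and Nikiforov \cite{BN} proved one with a loss logarithmic in the number of vertices. Bilu and Linial \cite{BL} obtained the order $\epsilon\log(1/\epsilon)$ for regular graphs and showed that it is tight. Butler \cite{butler} and Bolla \cite{bolla} compared a nonnegative matrix with a matrix of low rank having the same row and column sums. Lev \cite{lev} treated general matrices, tested against unweighted characteristic vectors. In probability the same problem arises for mixing coefficients (see \cite{BBJ}), and there Peyre \cite{peyre1,peyre2} found the sharp answer: if all correlations between events of two $\sigma$-algebras are at most $\epsilon$, then their maximal correlation is at most $\epsilon\log(e/\epsilon)$.

In all of these estimates, the two objects being compared are normalized by the same measure. The discrepancy distance involves two measures. If it is small, the two degree distributions are close in total variation, but their ratio can be arbitrary on a set of small volume. Such sets cannot be ignored, since the spectral norm gives them full weight.

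Our main result (Theorem \ref{main}) is that no common measure is needed. There is an absolute constant $C$ such that any two weighted graphs $G$ and $H$ at discrepancy distance $\epsilon$ have normalized Laplacians satisfying
\[
\|\cL_G-\cL_H\|\le C\epsilon\log(e/\epsilon).
\]
To our knowledge, no bound tending to $0$ with $\epsilon$ was previously known in this generality. The graphs need not be dense, have a spectral gap, or belong to a convergent sequence. The new ingredient is a change of measure for normalized characteristic vectors (Lemma \ref{transfer}), whose cost does not depend on the two measures.

In Section \ref{defs} we define the two distances, and in Section \ref{examples} we give two examples of the effect of unequal degrees. They show that the equivalence in \cite{chung} has to be formulated with some care. In Section \ref{common} we treat graphs with a common degree distribution and replace the bound $20\epsilon\log(1/\epsilon)$ by the optimal bound $2\epsilon\log(e/\epsilon)$. That section is an adaptation of Peyre's method. The main theorem is proved in Section \ref{general}. In Section \ref{sequences} we use it to characterize the graph sequences that converge in discrepancy. Section \ref{remarks} contains extensions and a question.

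\section{The spectral distance and the discrepancy distance}\label{defs}

\subsection{Graphs on the same vertex set}

A weighted graph $G$ on a finite set $V$ is given by a symmetric nonnegative matrix $A_G$. Loops are allowed, and all degrees $d_G(u)=\sum_vA_G(u,v)$ are assumed positive. With $D_G$ the diagonal matrix of degrees, put
\[
N_G=D_G^{-1/2}A_GD_G^{-1/2},\qquad \cL_G=I-N_G .
\]
For $S,T\subseteq V$, let $\vol_G(S)=\sum_{u\in S}d_G(u)$ and $E_G(S,T)=\sum_{u\in S,v\in T}A_G(u,v)$. The \emph{degree distribution} is the measure $\mu_G(S)=\vol_G(S)/\vol_G(V)$.

Write $\chi_S$ for the characteristic function of $S$. For a measure $\mu$ with $\mu(S)>0$, we use the unit vector
\[
\phi^\mu_S(v)=\chi_S(v)\sqrt{\mu(v)/\mu(S)} .
\]
Inner products and norms without a subscript are the usual unweighted ones. For nonempty $S,T$ and $\mu=\mu_G$, let
\begin{equation}\label{rho}
\rho_G(S,T)=\frac{E_G(S,T)}{\sqrt{\vol_G(S)\vol_G(T)}}=\langle\phi^\mu_S,N_G\phi^\mu_T\rangle\in[0,1].
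\end{equation}
The \emph{discrepancy distance} \cite{chung} of two weighted graphs on $V$ is
\[
\disc(G,H)=\max_{\emptyset\ne S,T\subseteq V}|\rho_G(S,T)-\rho_H(S,T)| .
\]
Their \emph{spectral distance} is the operator norm $\|\cL_G-\cL_H\|=\|N_G-N_H\|$.

\begin{remark}
The map $f\mapsto f\sqrt{\mu_G}$ is an isometry from $L^2(\mu_G)$ to $\R^V$, and it carries the Laplace operator $\Delta_G=I-D_G^{-1}A_G$ to $\cL_G$. So if $\mu_G=\mu_H=\mu$, the spectral distance is the norm of $\Delta_G-\Delta_H$ on $L^2(\mu)$, which is the quantity estimated in \cite{chung}.
\end{remark}

Logarithms are natural. We set
\[
\Lambda(\epsilon)=\epsilon\log(e/\epsilon)\qquad(0<\epsilon\le1),
\]
with $\Lambda(0)=0$ and $\Lambda(\epsilon)=1$ for $\epsilon>1$. This function is continuous, nondecreasing and concave. In particular, $\Lambda(c\epsilon)\le c\Lambda(\epsilon)$ for $c\ge1$.

\subsection{Graphs of different sizes}

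A \emph{labeling} of a graph on $n$ vertices is a bijection $v\mapsto I_v$ from its vertices to the intervals $((j-1)/n,j/n]$, $1\le j\le n$. For a labeled graph $G$ and $x\in I_u$, $y\in I_v$, put
\[
W_G(x,y)=\frac{n^2A_G(u,v)}{\vol_G(V)},\qquad \mu_G(x)=\int_0^1W_G(x,y)\,dy .
\]
We use the same symbol for a density on $[0,1]$ and the measure it defines. Let $N^\circ_G$ be the operator on $L^2[0,1]$ with kernel $W_G(x,y)/\sqrt{\mu_G(x)\mu_G(y)}$. For sets $S,T$ of positive Lebesgue measure and $\mu=\mu_G$, let
\[
\rho^\circ_G(S,T)=\frac{\int_{S\times T}W_G}{\sqrt{\mu(S)\mu(T)}}=\langle\phi^\mu_S,N^\circ_G\phi^\mu_T\rangle .
\]
For two labeled graphs of any sizes, put $\disc^\circ(G,H)=\sup_{S,T}|\rho^\circ_G(S,T)-\rho^\circ_H(S,T)|$. The distance used for sequences in \cite{chung} is the minimum of $\disc^\circ$ over the labelings.

This setting reduces to the previous one. Let $J_1,\dots,J_k$ be the common refinement of the two partitions into intervals. Let $G'$ and $H'$ be the graphs on $\{1,\dots,k\}$ with weights $\int_{J_i\times J_j}W_G$ and $\int_{J_i\times J_j}W_H$. In the orthonormal system $\chi_{J_i}/\sqrt{|J_i|}$, the operators $N^\circ_G$ and $N^\circ_H$ have the matrices $N_{G'}$ and $N_{H'}$, and both vanish on the orthogonal complement of this system. Therefore
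\begin{equation}\label{refine}
\|N^\circ_G-N^\circ_H\|=\|N_{G'}-N_{H'}\|,\qquad \disc(G',H')\le\disc^\circ(G,H).
\end{equation}

\section{Examples with unequal degrees}\label{examples}

\subsection{One heavy vertex}

Let $G_n$ have $n$ vertices and weights $A(u,v)=k_uk_v$, where $k_1=n^{2/3}$ and $k_u=1$ for $u\ne1$. Take any labelings and write $\mu_n=\mu_{G_n}$. Then $\mu_n$ converges in $L^1$ to $\mu=1$, and $\rho^\circ_{G_n}(S,T)=\sqrt{\mu_n(S)\mu_n(T)}$. So the sequence is Cauchy under $\disc^\circ$.

On the other hand, $I-\Delta_{G_n}$ acts on functions on $[0,1]$ by $f\mapsto\int f\mu_n$. Its norm on $L^2(\mu)$ is $\|\mu_n\|_2\sim n^{1/6}$. Thus convergence in discrepancy does not give convergence of the Laplace operators on $L^2(\mu)$, and one cannot simply replace $\mu_n$ by its limit. The operators $N^\circ_{G_n}$ do converge, since they are the projections onto the vectors $\sqrt{\mu_n}$. This is why we compare the normalized operators.

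\subsection{Two cliques}\label{cliques}

Let $G_n$ consist of two disjoint complete graphs with loops, each on $n$ vertices, labeled by the two halves of $[0,1]$. Give the edges of the first weight $1$ and those of the second weight $c_n$. The operator $N^\circ_{G_n}$ does not depend on $n$. If $c_n$ alternates between $1$ and $2$, the degree distributions $\mu_n$ do not converge.

If $c_n=1/n$, they do converge, but the sequence is still not Cauchy under $\disc^\circ$. Indeed, let $Z=(1/2,1]$ and choose $Y\subseteq[0,1/2]$ with $\mu_n(Y)=\mu_n(Z)$. Then $\rho^\circ_{G_n}(Z,Z\cup Y)=1/\sqrt2$, while $\rho^\circ_{G_m}(Z,Z\cup Y)\to0$ as $m\to\infty$.

\section{Graphs with a common degree distribution}\label{common}

\begin{theorem}\label{sharp}
If $G$ and $H$ are weighted graphs on $V$ with $\mu_G=\mu_H$, then
\[
\|\cL_G-\cL_H\|\le2\Lambda(\disc(G,H)).
\]
For every $\epsilon\in(0,1]$ and $\eta>0$, there are simple regular bipartite graphs $G$ and $H$, with the same vertex set and degree, such that $\disc(G,H)\le\epsilon$ and $\|\cL_G-\cL_H\|\ge2\Lambda(\epsilon)-\eta$.
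\end{theorem}

We need two lemmas. The measure $\pi$ below and the substance of both lemmas come from Peyre's work \cite{peyre1,peyre2}. We include proofs, since we use a one-sided statement for general bilinear forms.

Let $m_\epsilon(s,t)=\min\{s,t,\epsilon\sqrt{st}\}$. For $0<\epsilon\le1$, let $\zeta$ be a random variable with mass $\epsilon^2/2$ at $\epsilon^2$, mass $1/2$ at $\epsilon^{-2}$, and density $\epsilon/(4\sqrt z)$ in between. Then
\begin{equation}\label{zeta}
\Pr(\zeta\le z)=\frac{\epsilon\sqrt z}2\quad(\epsilon^2\le z<\epsilon^{-2}),\qquad \E\,\zeta^{-1/2}=\Lambda(\epsilon).
\end{equation}
Define a measure $\pi$ on $(0,\infty)^2$ by $\int f\,d\pi=\E\int_0^\infty f(s,s\zeta)\,ds$. By (\ref{zeta}), we have $\partial_sm_\epsilon(s,t)=\Pr(\zeta\le t/s)$ for almost every $s$. Hence
\begin{equation}\label{pi}
\pi\big((0,s]\times(0,t]\big)=m_\epsilon(s,t).
\end{equation}
So $\pi$ is symmetric, and both its marginals are Lebesgue measure.

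\begin{lemma}\label{layer}
Let $\mu$ be a probability measure, let $\epsilon\ge0$, and let $\Phi$ be a bounded bilinear form on $L^2(\mu)$. Suppose that $\Phi(\chi_S,\chi_T)\le m_\epsilon(\mu(S),\mu(T))$ for all measurable $S,T$. Then
\[
\Phi(f,g)\le\Lambda(\epsilon)\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)}\qquad\text{for all } f,g\ge0.
\]
\end{lemma}

\begin{proof}
We may assume $0<\epsilon\le1$, since $m_\epsilon=m_1$ for $\epsilon>1$ and the case $\epsilon=0$ follows by taking a limit. By continuity, we may also assume that $f$ and $g$ take finitely many values. Write $f=\sum_i\alpha_i\chi_{S_i}$ with $\alpha_i>0$ and nested sets $S_i$. The function $f^*=\sum_i\alpha_i\chi_{(0,\mu(S_i)]}$ on $(0,\infty)$ has the same $L^2$ norm as $f$. Define $g^*$ in the same way. By bilinearity, (\ref{pi}) and the Cauchy--Schwarz inequality,
\[
\Phi(f,g)\le\int f^*(s)g^*(t)\,d\pi=\E\int_0^\infty f^*(s)g^*(s\zeta)\,ds\le\|f^*\|\,\|g^*\|\,\E\,\zeta^{-1/2}.
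\]
Now apply (\ref{zeta}).
\end{proof}

\begin{lemma}\label{thin}
For Borel sets $S,T\subset(0,\infty)$ of finite Lebesgue measure, $\pi(S\times T)\le\epsilon\sqrt{|S||T|}$.
\end{lemma}

\begin{proof}
The bound $\pi(S\times T)\le\min\{|S|,|T|\}$ suffices unless both sets have positive measure and $c=\sqrt{|T|/|S|}$ lies in $(\epsilon,1/\epsilon)$. In that case, note that every point $(s,t)$ satisfies $t\le c^2s$ or $s\le c^{-2}t$. By symmetry and (\ref{zeta}),
\[
\pi(S\times T)\le|S|\Pr(\zeta\le c^2)+|T|\Pr(\zeta\le c^{-2})=\epsilon\sqrt{|S||T|}.\qedhere
\]
\end{proof}

We also use a simple fact about a real matrix $M$:
\begin{equation}\label{signs}
\text{if } |\langle x,My\rangle|\le\lambda\|x\|\|y\| \text{ for all } x,y\ge0,\text{ then } \|M\|\le2\lambda .
\end{equation}
It holds because the positive and negative parts of a vector satisfy $\|x_+\|+\|x_-\|\le\sqrt2\,\|x\|$.

\begin{proof}[Proof of Theorem \ref{sharp}]
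Let $\mu=\mu_G=\mu_H$ and $\Phi(f,g)=\langle f\sqrt\mu,(N_G-N_H)(g\sqrt\mu)\rangle$. Then
\[
\Phi(\chi_S,\chi_T)=\frac{E_G(S,T)}{\vol_G(V)}-\frac{E_H(S,T)}{\vol_H(V)},
\]
and both fractions lie between $0$ and $\min\{\mu(S),\mu(T)\}$. So Lemma \ref{layer} applies to $\Phi$ and to $-\Phi$ with $\epsilon=\disc(G,H)$, and (\ref{signs}) gives the upper bound.

For the lower bound, fix $0<\epsilon<1$. Since $\Lambda$ is continuous, it is enough to find pairs with discrepancy distance at most $\epsilon+o(1)$ and spectral distance at least $2\Lambda(\epsilon)-o(1)$. Let $K$ be the $k\times k$ matrix with $K(i,j)=\pi((i-1,i]\times(j-1,j])$. It is symmetric and nonnegative, with row sums at most $1$.

\medskip\noindent
\emph{Claim 1:} $\|K\|\ge\Lambda(\epsilon)-o(1)$ as $k\to\infty$.

Take $x_i=i^{-1/2}$, so that $\|x\|^2\le1+\log k$. Since $\epsilon^2\le\zeta\le\epsilon^{-2}$,
\[
\langle x,Kx\rangle\ge\E\int_0^{\epsilon^2k}\frac{ds}{\sqrt{(s+1)(s\zeta+1)}}
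\ge\E\,\zeta^{-1/2}\int_0^{\epsilon^2k}\frac{ds}{s+\epsilon^{-2}} .
\]
The right side equals $\Lambda(\epsilon)\log(1+\epsilon^4k)$, which proves the claim.

\medskip\noindent
\emph{Claim 2:} If $Q$ is doubly stochastic, then $0\le\langle\chi_S,(K\otimes Q)\chi_T\rangle\le\epsilon\sqrt{|S||T|}$ for all sets $S,T$ of indices.

Let $S_a=\{i:(i,a)\in S\}$, and define $T_b$ similarly. By Lemma \ref{thin}, the inner product is at most $\epsilon\sum_{a,b}Q(a,b)\sqrt{|S_a||T_b|}$. The Cauchy--Schwarz inequality gives the claim.

\medskip
Let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Q_n=\sigma\otimes(J/n)$, where $J$ is the $n\times n$ matrix of ones.

\medskip\noindent
\emph{Claim 3:} For each symmetric doubly stochastic matrix $M$, there are simple $n$-regular bipartite graphs on the index set of $M\otimes Q_n$ whose normalized adjacency matrices differ from $M\otimes Q_n$ by $o(1)$ in norm as $n\to\infty$.

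Write $M$ as a convex combination of permutation matrices and round the coefficients to multiples of $1/n$ with sum $1$. This gives nonnegative integers $n_{ij}=nM(i,j)+O(1)$ with all row and column sums equal to $n$. Choose sets $\Gamma_{ij}\subseteq\mathbb Z_n$ of size $n_{ij}$ whose nontrivial character sums are all $O(\sqrt{n\log n})$. Such sets exist by Hoeffding's inequality: include each element independently with probability $M(i,j)$, and then correct the size. Join $(i,0,x)$ to $(j,1,y)$ when $y-x\in\Gamma_{ij}$. The corresponding block of the adjacency matrix is circulant, so it differs from $M(i,j)J$ by $o(n)$ in norm. The number of blocks is fixed, and the claim follows.

\medskip
Let $R$ be the diagonal matrix for which $K+R$ is doubly stochastic. Apply Claim 3 to $(K+R)\otimes I_2$ and to $K\otimes\sigma+R\otimes I_2$. The resulting graphs $G$ and $H$ satisfy
\[
N_G-N_H=K\otimes I_2\otimes Q_n-K\otimes\sigma\otimes Q_n+o(1)
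\]
in norm. Both graphs are regular, so Claim 2 gives $\disc(G,H)\le\epsilon+o(1)$. Since $\|I_2-\sigma\|=2$ and $\|Q_n\|=1$, their spectral distance is $2\|K\|+o(1)$. Claim 1 completes the proof.
\end{proof}

\section{Graphs with arbitrary degree distributions}\label{general}

We now come to the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that any two weighted graphs $G$ and $H$ on the same vertex set satisfy
\[
\|\cL_G-\cL_H\|\le C\Lambda(\disc(G,H)).
\]
Likewise, any two labeled weighted graphs satisfy $\|N^\circ_G-N^\circ_H\|\le C\Lambda(\disc^\circ(G,H))$.
\end{theorem}

By Theorem \ref{sharp}, the first bound is optimal up to the value of $C$. The second bound holds for every pair of labelings, so it also holds when both distances are minimized over the labelings.

The difficulty is visible in (\ref{rho}). The hypothesis tests $N_G$ against the vectors $\phi^\mu_S$ with $\mu=\mu_G$, and it tests $N_H$ against the vectors $\phi^\nu_S$ with $\nu=\mu_H$. For a given $S$, these two vectors can be almost orthogonal. We prepare for the proof with two lemmas. In them, a function on a finite set is extended to subsets by summation.

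\begin{lemma}\label{key}
There is an absolute constant $C_1$ with the following property. Let $\mu,\nu$ be positive functions and $p,q$ real functions on a finite set $X$. For nonempty $R\subseteq X$, put
\[
w_R=\sqrt{\nu(R)/\mu(R)},\qquad F(R)=q(R)/w_R ,
\]
and write $w_v$ and $F(v)$ when $R=\{v\}$. Suppose that $t>0$ and
\begin{align}
|p(R)-F(R)|&\le\sqrt{\mu(R)}&&\text{for all nonempty }R\subseteq X,\label{h1}\\
p(v)-|F(v)|&\ge t\mu(v)&&\text{for all }v\in X.\label{h2}
\end{align}
Then $t\sqrt{\mu(X)}\le C_1$.
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. Replacing $(\mu,p,t)$ by $(c^2\mu,cp,t/c)$ preserves the hypotheses and the conclusion. So we assume $\mu(X)=1$ and prove $t=O(1)$. Replacing $(\nu,q)$ by $(c^2\nu,cq)$ multiplies every $w_R$ by $c$ and leaves $F$ unchanged. We call this rescaling $w$.

Note that $w_R^2$ is the $\mu$-average of $w_v^2$ over $R$. Also, since $p$ is additive, (\ref{h1}) gives
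\begin{equation}\label{add}
|F(R)+F(R')-F(R\cup R')|\le3
\end{equation}
for disjoint nonempty $R,R'$.

Let $\beta=1/3000$. By (\ref{h1}) and (\ref{h2}), we have $t\mu(v)\le\sqrt{\mu(v)}$ for every $v$. So we may assume that $\mu(v)<\beta/100$ for all $v$. List the elements of $X$ in nondecreasing order of $w_v$, and cut off $2003$ consecutive blocks, each with $\mu$-measure in $[\beta,1.01\beta)$. The \emph{width} of a block is the difference between the largest and smallest values of $w_v$ on it. Let $U$ be a block of least width $\omega$. If $\omega=0$, then $F(U)=\sum_{v\in U}F(v)$, and hence $t\beta\le p(U)-F(U)\le1$. So assume $\omega>0$.

Let $B$ be the first or the last block, chosen so that at least $1000$ blocks lie between $U$ and $B$. Each of them has width at least $\omega$, so $|w_U-w_B|\ge1000\,\omega$. Rescale $w$ so that $\max\{w_U,w_B\}=1$, and put $\delta=|w_U-w_B|\in(0,1)$. Then
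\begin{equation}\label{narrow}
|w_Y-w_U|\le\delta/1000\qquad\text{for all nonempty }Y\subseteq U .
\end{equation}
Let $a=\mu(U)$, $b=\mu(B)$ and $\kappa=F(B)/b$. For nonempty $Y\subseteq U$, put
\[
z_Y=w_{Y\cup B},\qquad h(Y)=\frac{w_Y-w_B}{z_Y+w_B}.
\]
The number $z_Y$ lies strictly between $w_Y$ and $w_B$, so $z_Y\le1.001$.

\medskip\noindent
\emph{Claim A:} For all nonempty $Y\subseteq U$, we have $F(Y)=\kappa\mu(Y)(1+h(Y))+O(1/\delta)$.

\smallskip\noindent
\emph{Proof of Claim A.}
Write $y=\mu(Y)$ and $z=z_Y$. Since $q$ is additive, $zF(Y\cup B)=w_YF(Y)+w_BF(B)$. Multiplying (\ref{add}) by $z$ gives
\begin{equation}\label{two}
(z-w_Y)F(Y)-(w_B-z)F(B)=O(1).
\end{equation}
From $(y+b)z^2=yw_Y^2+bw_B^2$ we obtain
\[
\frac{w_B-z}{z-w_Y}=\frac yb\cdot\frac{z+w_Y}{z+w_B}=\frac yb\,(1+h(Y))
\]
and
\[
|z-w_Y|=\frac b{y+b}\cdot|w_B-w_Y|\cdot\frac{w_B+w_Y}{z+w_Y}\ge\frac13\cdot\frac\delta2\cdot\frac12 .
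\]
The claim follows on dividing (\ref{two}) by $z-w_Y$.

\medskip
The function $F$ is nearly additive. We next show that $\mu(Y)h(Y)$ fails to be additive by a definite amount, which bounds $\kappa$.

\medskip\noindent
\emph{Claim B:} $\kappa=O(\delta^{-3})$.

\smallskip\noindent
\emph{Proof of Claim B.}
Split $U$ into $U_1$ and $U_2$ with $\beta/2\le\mu(U_1)<0.51\beta$. Then both numbers $a_i=\mu(U_i)$ lie in $(0,0.51\beta)$. Write $w_i=w_{U_i}$, $z_i=z_{U_i}$ and $z=z_U$, and let
\[
\Theta=\sum_{i=1}^2a_i\big(h(U_i)-h(U)\big).
\]
Claim A and (\ref{add}) give $\kappa\Theta=O(1/\delta)$. It suffices to show that $\Theta\ge a\delta^2/80$. By the definition of $h$,
\[
(z+w_B)\Theta=\sum_ia_i(w_i-w_U)+\sum_ia_i\frac{(w_i-w_B)(z-z_i)}{z_i+w_B}=\Sigma_1+\Sigma_2 .
\]

Since $\sum_ia_i(w_i^2-w_U^2)=0$, we have $2w_U\Sigma_1=-\sum_ia_i(w_i-w_U)^2$. If $w_U\ge1/2$, this and (\ref{narrow}) give $|\Sigma_1|\le a\delta^2/10^6$. If $w_U<1/2$, then $\delta>1/2$, and (\ref{narrow}) gives $|\Sigma_1|\le a\delta/1000$. In both cases $|\Sigma_1|\le a\delta^2/500$.

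To estimate $\Sigma_2$, let $D=w_U^2-w_B^2$. Then $|D|\ge\delta$, and $|w_i^2-w_U^2|\le0.003|D|$ by (\ref{narrow}). We have
\[
z^2-w_B^2=\frac a{a+b}\,D,\qquad z_i^2-w_B^2=\frac{a_i}{a_i+b}\,(w_i^2-w_B^2),
\]
and therefore
\[
\frac{z^2-z_i^2}D\ge\frac1{2.01}-1.003\cdot\frac{0.51}{1.51}>\frac18 .
\]
Thus $z-z_i$ has the sign of $D$, which is also the sign of $w_i-w_B$. Since $z+z_i\le2.001$, we get $|z-z_i|\ge\delta/17$. Moreover $|w_i-w_B|\ge0.999\delta$ and $z_i+w_B\le2.001$. Hence $\Sigma_2\ge a\delta^2/35$.

Together, $\Sigma_1+\Sigma_2\ge a\delta^2/40$. As $z+w_B\le2$, this proves Claim B.

\medskip
If $\delta\ge1/4$, then $\kappa=O(1)$, and
\[
t\beta\le p(B)\le F(B)+1=\kappa b+1=O(1).
\]
So assume $\delta<1/4$. Then $w_B>3/4$. Rescale $w$ once more so that $w_B=1$, keeping the old value of $\delta$. This does not change $F$, $\kappa$ or $h$. For nonempty $Y\subseteq U$, both $w_Y$ and $z_Y$ are now within $2\delta<1/2$ of $1$.

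\medskip\noindent
\emph{Claim C:} The function $r=q-\kappa(\mu+3\nu)/4$ satisfies $\sum_{v\in U}|r(v)|=O(1/\delta)$.

\smallskip\noindent
\emph{Proof of Claim C.}
We have $h(Y)=(w_Y-1)/2+O(\delta^2)$, and so
\[
w_Y(1+h(Y))=1+\frac32(w_Y-1)+O(\delta^2)=\frac{1+3w_Y^2}4+O(\delta^2).
\]
Multiply the formula in Claim A by $w_Y$, and use $\kappa\delta^2=O(1/\delta)$ from Claim B. This gives $r(Y)=O(1/\delta)$ for every $Y\subseteq U$. Taking for $Y$ the sets where $r>0$ and where $r<0$ proves Claim C.

\medskip
Let $g(s)=(1+3s)/(4\sqrt s)$. By the definition of $r$, we have $F(Y)=r(Y)/w_Y+\kappa\mu(Y)g(w_Y^2)$. Hence
\[
F(U)-\sum_{v\in U}F(v)=\sum_{v\in U}r(v)\Big(\frac1{w_U}-\frac1{w_v}\Big)+\kappa\sum_{v\in U}\mu(v)\big(g(w_U^2)-g(w_v^2)\big).
\]
The first sum on the right is $O(1)$ by Claim C, because $1/w_U-1/w_v=O(\delta)$. In the second sum, expand $g$ about $w_U^2$. The linear terms cancel, since $w_U^2$ is the average of $w_v^2$. We have $w_v^2-w_U^2=O(\delta)$, and
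\[
g''(s)=\frac{3(1-s)}{16s^{5/2}}=O(\delta)\qquad\text{for }(1-2\delta)^2\le s\le(1+2\delta)^2 .
\]
So the second sum is $O(\delta^3)$, and its product with $\kappa$ is $O(1)$ by Claim B. Finally, (\ref{h2}) and (\ref{h1}) give
\[
t\beta\le p(U)-\sum_{v\in U}F(v)\le1+F(U)-\sum_{v\in U}F(v)=O(1).\qedhere
\]
\end{proof}

By duality, Lemma \ref{key} yields the change of measure that we need.

\begin{lemma}\label{transfer}
There is an absolute constant $C_0\ge1$ with the following property. Let $\mu,\nu$ be positive functions on a finite set $V$, and let $S\subseteq V$ be nonempty. Then there are real numbers $c_R$, indexed by the nonempty sets $R\subseteq S$, such that
\[
\sum_R|c_R|\le C_0,\qquad\sum_Rc_R\phi^\mu_R=\phi^\mu_S,\qquad\Big|\sum_Rc_R\phi^\nu_R\Big|\le\phi^\mu_S ,
\]
where the last inequality holds in each coordinate.
\end{lemma}

\begin{proof}
Let $C_0=\max\{1,2C_1\}$. Suppose that the conclusion fails. Then the compact convex sets
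\[
\Big\{\sum_Rc_R(\phi^\mu_R,\phi^\nu_R):\sum_R|c_R|\le C_0\Big\}\quad\text{and}\quad\big\{(\phi^\mu_S,y):|y|\le\phi^\mu_S\big\}
\]
in $\R^S\times\R^S$ are disjoint. So a linear functional $(x,y)\mapsto\langle\xi,x\rangle-\langle\eta,y\rangle$ separates them strictly:
\[
C_0\max_R\big|\langle\xi,\phi^\mu_R\rangle-\langle\eta,\phi^\nu_R\rangle\big|<\langle\xi-|\eta|,\phi^\mu_S\rangle .
\]
After multiplying $(\xi,\eta)$ by a positive number, we may assume that $C_0$ lies strictly between the two sides.

Put $p=\xi\sqrt\mu$ and $q=\eta\sqrt\nu$. In the notation of Lemma \ref{key}, the bound on the left side gives (\ref{h1}) for all nonempty $R\subseteq S$. Since $F(v)=\eta(v)\sqrt{\mu(v)}$, the bound on the right side gives
\begin{equation}\label{contra}
\sum_{v\in S}\big(p(v)-|F(v)|\big)>C_0\sqrt{\mu(S)} .
\end{equation}
For $t>0$, let $X_t=\{v\in S:p(v)-|F(v)|\ge t\mu(v)\}$. Lemma \ref{key} shows that $\mu(X_t)\le C_1^2/t^2$. Hence the sum in (\ref{contra}) is at most
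\[
\int_0^\infty\mu(X_t)\,dt\le\int_0^\infty\min\{\mu(S),C_1^2/t^2\}\,dt=2C_1\sqrt{\mu(S)},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu=\mu_G$, $\nu=\mu_H$ and $\epsilon=\disc(G,H)$. Given nonempty $S,T\subseteq V$, let $c_R$ and $c'_{R'}$ be the coefficients supplied by Lemma \ref{transfer} for $S$ and for $T$. Put $\psi=\sum_Rc_R\phi^\nu_R$ and $\psi'=\sum_{R'}c'_{R'}\phi^\nu_{R'}$. By (\ref{rho}),
\begin{align*}
\langle\phi^\mu_S,N_G\phi^\mu_T\rangle
&=\sum_{R,R'}c_Rc'_{R'}\,\rho_G(R,R')\\
&\le\sum_{R,R'}c_Rc'_{R'}\,\rho_H(R,R')+C_0^2\epsilon\\
&=\langle\psi,N_H\psi'\rangle+C_0^2\epsilon\\
&\le\langle\phi^\mu_S,N_H\phi^\mu_T\rangle+C_0^2\epsilon .
\end{align*}
The last step uses $|\psi|\le\phi^\mu_S$, $|\psi'|\le\phi^\mu_T$ and the nonnegativity of the entries of $N_H$.

Thus the form $\Phi(f,g)=\langle f\sqrt\mu,(N_G-N_H)(g\sqrt\mu)\rangle$ satisfies
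\[
\Phi(\chi_S,\chi_T)\le C_0^2\epsilon\sqrt{\mu(S)\mu(T)} .
\]
Dropping the contribution of $N_H$, we also have
\[
\Phi(\chi_S,\chi_T)\le\frac{E_G(S,T)}{\vol_G(V)}\le\min\{\mu(S),\mu(T)\}.
\]
Lemma \ref{layer} now gives
\[
\langle x,(N_G-N_H)y\rangle\le\Lambda(C_0^2\epsilon)\|x\|\|y\|\qquad\text{for all }x,y\ge0 .
\]
This inequality no longer mentions $\mu$. Exchanging $G$ and $H$, and so working with $\nu$ in place of $\mu$, we obtain the same inequality for $N_H-N_G$. By (\ref{signs}),
\[
\|N_G-N_H\|\le2\Lambda(C_0^2\epsilon)\le2C_0^2\Lambda(\epsilon).
\]
The statement for labeled graphs follows from (\ref{refine}).
\end{proof}

\section{Convergence of graph sequences}\label{sequences}

We can now give the equivalence of the two kinds of convergence, with no standing assumption on the sequence. Below, $\chi_S$ also denotes the operator of multiplication by $\chi_S$.

\begin{theorem}\label{conv}
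Let $G_1,G_2,\dots$ be labeled weighted graphs, and write $\mu_n=\mu_{G_n}$ and $N_n=N^\circ_{G_n}$. Then (i) and (ii) are equivalent.
\begin{description}
\item[(i)] The sequence is Cauchy under $\disc^\circ$.
\item[(ii)] The densities $\mu_n$ converge in $L^1$ to a density $\mu$, the operators $N_n$ converge in norm to an operator $N$, and $\chi_ZN=0$ for $Z=\{x:\mu(x)=0\}$.
\end{description}
In this case, with $\epsilon_n=\sup_{m\ge n}\disc^\circ(G_m,G_n)$,
\[
\|\mu_n-\mu\|_1\le4\epsilon_n,\qquad\|N_n-N\|\le C\Lambda(\epsilon_n).
\]
\end{theorem}

\begin{remark}
The last condition in (ii) says that the self-adjoint operator $N$ lives on the set where $\mu>0$. It then corresponds, under $f\mapsto f\sqrt\mu$, to an operator $I-\Delta$ on $L^2(\mu)$, which is the limiting graphlet. The condition is automatic if $\mu>0$ almost everywhere. Section \ref{cliques} shows that convergence of $N_n$ does not imply convergence of $\mu_n$, and that the two together do not imply (i).
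\end{remark}

\begin{proof}[Proof of Theorem \ref{conv}]
Write $\rho_n=\rho^\circ_{G_n}$.

(i) $\Rightarrow$ (ii). Since $\rho_n(S,[0,1])=\sqrt{\mu_n(S)}$, we have $|\mu_m(S)-\mu_n(S)|\le2\epsilon_n$ for all $S$ and all $m\ge n$. So $\|\mu_m-\mu_n\|_1\le4\epsilon_n$. By Theorem \ref{main}, $\|N_m-N_n\|\le C\Lambda(\epsilon_n)$. This gives both limits and both rates.

Let $S\subseteq Z$, $T\subseteq[0,1]$ and $Y\subseteq[0,1]\setminus Z$ have positive Lebesgue measure. As $m\to\infty$,
\[
\rho_m(S,T\cup Y)\le\sqrt{\mu_m(S)/\mu_m(T\cup Y)}\to0 .
\]
Hence $\rho_n(S,T\cup Y)\le\epsilon_n$. Letting $|Y|\to0$ gives $\rho_n(S,T)\le\epsilon_n$. So Lemma \ref{layer} applies, with the measure $\mu_n$ and the parameter $\epsilon_n$, to the form $\langle f\sqrt{\mu_n},\chi_ZN_n(g\sqrt{\mu_n})\rangle$. The kernel of $\chi_ZN_n$ is nonnegative, and therefore $\|\chi_ZN_n\|\le\Lambda(\epsilon_n)$. It follows that $\chi_ZN=0$.

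(ii) $\Rightarrow$ (i). The operator $N$ is self-adjoint, and it is compact because each $N_n$ has finite rank. If $\mu(S_j)\to0$, then $|S_j\setminus Z|\to0$, so the operators $\chi_{S_j\setminus Z}$ tend to $0$ strongly. By compactness, $\|\chi_{S_j}N\|=\|\chi_{S_j\setminus Z}N\|\to0$. Thus, given $\eta>0$, there is $\gamma>0$ such that $\mu(S)\le\gamma$ implies $\|\chi_SN\|=\|N\chi_S\|\le\eta$.

If $\mu(S)\le\gamma$ or $\mu(T)\le\gamma$, then $0\le\rho_n(S,T)\le\eta+\|N_n-N\|$. If $\mu(S)>\gamma$, then
\[
\|\phi^{\mu_n}_S-\phi^\mu_S\|\le\frac{2\|\sqrt{\mu_n}-\sqrt\mu\|}{\sqrt\gamma}\le2\sqrt{\frac{\|\mu_n-\mu\|_1}\gamma}.
\]
So $\rho_n(S,T)$ converges to $\langle\phi^\mu_S,N\phi^\mu_T\rangle$ uniformly over the pairs with $\mu(S),\mu(T)>\gamma$. Hence $\limsup_{m,n\to\infty}\disc^\circ(G_m,G_n)\le\eta$. Since $\eta$ is arbitrary, (i) follows.
\end{proof}

\section{Concluding remarks}\label{remarks}

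\noindent
(1) By Weyl's inequality and Theorem \ref{main}, the $i$th eigenvalues of $\cL_G$ and $\cL_H$ differ by at most $C\Lambda(\disc(G,H))$ for every $i$. This is a statement about a single pair of graphs, so it can be used for families that have no graphlet as a limit.

\medskip\noindent
(2) The proof of Theorem \ref{main} does not use symmetry. It applies to two nonnegative rectangular matrices with no zero row or column, each normalized by its own row and column sums. One applies Lemma \ref{transfer} to the row sums for $S$ and to the column sums for $T$, and the proof of Lemma \ref{layer} is unchanged when $f$ and $g$ live on different spaces. This covers directed graphs normalized by out-degrees and in-degrees.

\medskip\noindent
(3) The constant $C$ produced by our proof is large, and we have not tried to reduce it. Theorem \ref{sharp} shows that $C\ge2$. What is the best constant when the degree distributions are allowed to differ?

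\end{document}
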